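\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nrm}[2]{\|#1\|_{l_{#2}^{A}}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[$l_p$-estimates for powers of a Blaschke factor]{A short proof of the $l_p$-estimates for powers of a Blaschke factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be an automorphism of the unit disk that is not a rotation. Szehr and Zarouf showed that the $l_p$-norm of the sequence of Taylor coefficients of $b^n$ is comparable to
\[
n^{\frac{2-p}{2p}},\qquad\left(\frac{\log n}{n}\right)^{\frac14},\qquad n^{\frac{1-p}{3p}}
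\]
according as $p<4$, $p=4$ or $p>4$. We give a short and self-contained proof. The upper bounds follow from one integration by parts. The lower bounds for all $p>2$, including $p=4$, follow at once from Parseval's identity applied to $b^n$ times a triangle function. No asymptotic expansion of the coefficients is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb D$ be the open unit disk and, for $\lambda\in\mathbb D\setminus\{0\}$, let
\[
b=b_\lambda=\frac{z-\lambda}{1-\bar\lambda z}
\]
be the Blaschke factor vanishing at $\lambda$. The power $B=b^n$ is holomorphic near $\overline{\mathbb D}$ and unimodular on $\partial\mathbb D$. Its Taylor coefficients $\hB(k)$ are also the Fourier coefficients of $t\mapsto B(e^{it})$, and we put
\[
\nrm{B}{p}=\Big(\sum_{k\ge0}|\hB(k)|^p\Big)^{1/p}\quad(0<p<\infty),\qquad
\nrm{B}{\infty}=\sup_{k\ge0}|\hB(k)|.
\]
Passing from $\lambda$ to $|\lambda|$ does not change $|\hB(k)|$, so we take $\lambda\in(0,1)$ throughout. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\lambda$ and $p$.

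The order $\sqrt n$ of $\nrm{B}{1}$ goes back to Kahane~\cite{Ka}, and Girard~\cite{Gi} found the asymptotic constant. Blyudze and Shimorin~\cite{BS} treated $p\in[1,2]$ in connection with composition operators. For $\lambda=1/2$ the case $p=\infty$ appears in the work of Bonar, Carroll and Piranian~\cite{BCP}. Motivated by Sch\"affer's question on norms of inverses, Szehr and Zarouf~\cite{SZ} settled the full range $p\in[1,\infty]$ and discovered the transition at $p=4$. Later Borichev, Fouchet and Zarouf obtained asymptotic formulas for the individual coefficients~\cite{BFZ1} and extended the case $p=\infty$ to finite Blaschke products~\cite{BFZ2}. The same exponents occur in decay estimates for waves on lattices~\cite{MP}. This article gives a short proof of the theorem of Szehr and Zarouf.

\begin{thm}[{\cite[Theorem 1]{SZ}}]\label{main}
Let $\lambda\in(0,1)$, $p\in(0,\infty]$ and $B=b_\lambda^n$. For all $n\ge2$,
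\[
\nrm{B}{p}\asymp\omega_p(n):=
\begin{cases}
n^{\frac{2-p}{2p}}&\text{if } p\in(0,4),\\[2pt]
\left(\frac{\log n}{n}\right)^{\frac14}&\text{if } p=4,\\[2pt]
n^{\frac{1-p}{3p}}&\text{if } p\in(4,\infty],
\end{cases}
\]
where $\omega_\infty(n)=n^{-1/3}$.
\end{thm}

We include $p<1$ because it needs no extra argument. The value $n=1$ is left out only because $\log1=0$; for $p\ne4$ it is trivially allowed.

In~\cite{SZ} the upper bounds are obtained by dividing the indices $k$ into seven regions. The lower bounds for $p\ge4$ rest on a uniform stationary phase expansion in terms of the Airy function, and $p=4$ requires in addition an equidistribution argument with exponential sums. We use none of these steps. Our starting point is that the three cases of the theorem are a single formula: for fixed $C\ge1$,
\begin{equation}\label{omega}
\omega_p(n)\asymp\big\|(ny)^{-1/4}\big\|_{L^p([n^{1/3},\,Cn],\,\mathrm{d}y)},\qquad n\ge2,
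\end{equation}
with constants that also depend on $C$. Indeed, $\int_{n^{1/3}}^{Cn}y^{-p/4}\dd y$ is comparable to $n^{1-p/4}$, $\log n$ or $n^{(1-p/4)/3}$ according as $p<4$, $p=4$ or $p>4$, and the case $p=\infty$ is clear. The variable $y$ will measure the distance from the critical indices
\[
N_-=\frac{1-\lambda}{1+\lambda}\,n,\qquad N_+=\frac{1+\lambda}{1-\lambda}\,n .
\]
In Section~\ref{sec:upper} we show that at distance $y$ from these points the coefficients are $O((ny)^{-1/4})$. In Section~\ref{sec:lower} we show that their quadratic mean over a window of width $y$ around $N_+$ is at least of this order. Taking $L^p$-norms in $y$ then gives both halves of the theorem. Unlike \cite{SZ,BFZ1}, the argument yields no asymptotic formula for an individual coefficient.

The tools are classical. Section~\ref{sec:upper} uses van der Corput's method \cite[Ch.~V, \S4]{Zy} and Cauchy's inequality, as does \cite{SZ}; the saving comes from one choice of threshold that works for every $k$. Triangle functions were used for lower bounds with $p<2$ by Lebedev~\cite{Le}. The weighted Cauchy--Schwarz step in Section~\ref{sec:lower} is the one behind Carlson's inequality~\cite{Ca}, and the use of Minkowski's inequality there is the standard treatment of homogeneous kernels \cite[Ch.~IX]{HLP}. To our knowledge Proposition~\ref{mean}, and its use in place of the Airy asymptotics, are new.

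\section{Upper estimates}\label{sec:upper}

A single bound covers all the coefficients. For $N_-\le k\le N_+$ it is equivalent to the bounds of \cite[Proposition~2]{SZ}. Elsewhere it is weaker, but sufficient.

\begin{prop}\label{pointwise}
Let $d_k=\min\{|k-N_-|,|k-N_+|\}$. For all $k\ge0$,
\[
|\hB(k)|\lesssim\big(n(d_k+n^{1/3})\big)^{-1/4}.
\]
\end{prop}

We recall van der Corput's first derivative test, with its proof.

\begin{lem}\label{vdc}
Let $g$ be a real $C^2$ function on a compact interval $J$. If $g'$ is monotone and $|g'|\ge h>0$ on $J$, then $\big|\int_Je^{ig(t)}\dd t\big|\le3/h$.
\end{lem}

\begin{proof}
Write $e^{ig}=(e^{ig})'/(ig')$ and integrate by parts. The boundary terms contribute at most $2/h$. The remaining integral is at most $\int_J|(1/g')'|\le1/h$, because $1/g'$ is monotone, of constant sign and bounded by $1/h$ in modulus.
\end{proof}

Write $B(e^{it})=e^{i\phi(t)}$ with $\phi$ real and smooth. Logarithmic differentiation gives
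\[
v(t):=\phi'(t)=\frac{n(1-\lambda^2)}{1+\lambda^2-2\lambda\cos t}.
\]
Thus $v$ decreases on $[0,\pi]$ from $v(0)=N_+$ to $v(\pi)=N_-$. Since the denominator stays between $(1-\lambda)^2$ and $(1+\lambda)^2$,
\begin{equation}\label{v}
|v(s)-v(t)|\asymp n\,|\cos s-\cos t|,\qquad s,t\in\mathbb R.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pointwise}]
Put $g(t)=\phi(t)-kt$. As $B(\bar z)=\overline{B(z)}$, we have $\hB(k)=\frac1\pi\operatorname{Re}\int_0^\pi e^{ig(t)}\dd t$. Let
\[
h=\big(nd_k+n^{4/3}\big)^{1/4}\ge n^{1/3},\qquad E=\{t\in[0,\pi]:|v(t)-k|\le h\}.
\]
The function $g'=v-k$ is monotone on $[0,\pi]$. Hence $E$ is empty or a closed interval, and $[0,\pi]\setminus E$ consists of at most two intervals, to which Lemma~\ref{vdc} applies. This gives $|\hB(k)|\le|E|+6/h$, and it remains to show that $|E|\lesssim1/h$.

Let $E=[m-r,m+r]$. Then $r\le m\le\pi-r$, so $\sin m\ge\sin r\ge2r/\pi$. By~\eqref{v},
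\begin{equation}\label{length}
2h\ge v(m-r)-v(m+r)\gtrsim n\sin r\sin m\gtrsim nr\sin m\gtrsim nr^2 .
\end{equation}
Since $|k-v(m)|\le h$, comparing $v(m)$ with $v(0)$ and $v(\pi)$ by means of \eqref{v} gives
\[
d_k\lesssim h+n(1-|\cos m|)\le h+n\sin^2m .
\]
Together with $n^{4/3}\le nh$ this yields $h^4\lesssim nh+n^2\sin^2m$. Multiplying by $r^2$ and using \eqref{length} we get
\[
h^4r^2\lesssim h\cdot nr^2+(nr\sin m)^2\lesssim h^2,
\]
that is, $r\lesssim1/h$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
For $p=\infty$ the bound is contained in Proposition~\ref{pointwise}, so let $p<\infty$. Fix $R=\lambda^{-1/2}$ and $A\ge\frac{1+\lambda}{1-\lambda}$ such that $|b|\le R^{A/2}$ on the circle $|z|=R$. For $k>An$ Cauchy's inequality gives $|\hB(k)|\le R^{An/2-k}\le R^{-k/2}$. The contribution of these indices is therefore exponentially small in $n$.

For $0\le k\le An$ we have $d_k\le An$, and $\lfloor d_k\rfloor$ takes each value at most four times. By Proposition~\ref{pointwise} and \eqref{omega},
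\[
\sum_{0\le k\le An}|\hB(k)|^p\lesssim\sum_{0\le j\le An}\big(n(j+n^{1/3})\big)^{-p/4}
\lesssim\int_{n^{1/3}}^{(A+2)n}(ny)^{-p/4}\dd y\asymp\omega_p(n)^p .\qedhere
\]
\end{proof}

\section{Lower estimates}\label{sec:lower}

For $p\le2$ the lower bound is a consequence of the upper bound, by a variant of the H\"older argument in \cite[Section~3]{SZ}.

\begin{cor}\label{small}
For $p\in(0,2]$ we have $\nrm{B}{p}\gtrsim\omega_p(n)$.
\end{cor}

\begin{proof}
By Parseval's identity, H\"older's inequality and the upper bound in $l_3^A$,
\[
1=\Big(\sum_{k\ge0}|\hB(k)|^2\Big)^{3-p}\le\nrm{B}{p}^p\,\nrm{B}{3}^{3(2-p)}\lesssim\nrm{B}{p}^p\,n^{-\frac{2-p}{2}}.\qedhere
\]
\end{proof}

All the remaining exponents are handled by one estimate, which is independent of Proposition~\ref{pointwise}. It bounds from below the average of $|\hB(k)|^2$ against the Poisson kernel of width $y$ centered at $N_+$.

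\begin{prop}\label{mean}
For $n^{1/3}\le y\le n$,
\[
\sum_{k\ge0}\frac{y}{(k-N_+)^2+y^2}\,|\hB(k)|^2\gtrsim(ny)^{-1/2}.
\]
\end{prop}

\begin{cor}\label{large}
For $p\in(2,\infty]$ we have $\nrm{B}{p}\gtrsim\omega_p(n)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{large}]
Let $q=p/2\in(1,\infty]$. Define a step function by $u(x)=|\hB(k)|^2$ for $k-N_+\le x<k-N_++1$, $k\ge0$, and $u(x)=0$ for $x<-N_+$. Then $\|u\|_{L^q(\mathbb R)}=\nrm{B}{p}^2$. On the $k$-th step we have $x^2+y^2\le3\big((k-N_+)^2+y^2\big)$ whenever $y\ge1$. So Proposition~\ref{mean} gives
\[
(ny)^{-1/2}\lesssim\int_{\mathbb R}\frac{y\,u(x)}{x^2+y^2}\dd x=\int_{\mathbb R}\frac{u(sy)}{1+s^2}\dd s,\qquad n^{1/3}\le y\le n .
\]
Take the norm of both sides in $L^q([n^{1/3},n],\mathrm{d}y)$. On the left we obtain a quantity comparable to $\omega_p(n)^2$, by \eqref{omega}. On the right, $y\mapsto u(sy)$ has norm at most $|s|^{-1/q}\|u\|_{L^q(\mathbb R)}$. Minkowski's integral inequality therefore yields
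\[
\omega_p(n)^2\lesssim\nrm{B}{p}^2\int_{\mathbb R}\frac{|s|^{-1/q}}{1+s^2}\dd s,
\]
and the last integral is finite because $q>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mean}]
Put $\delta=\sqrt{y/n}$. The assumption on $y$ says that $\delta\le1$ and $1/\delta\le y$. On $[-\pi,\pi]$ consider
\[
\chi(t)=\max\{0,\,1-|t|/\delta\},\qquad F(t)=\chi(t)B(e^{it})=\chi(t)e^{i\phi(t)}.
\]
The periodic extension of $F$ is Lipschitz, so $(k-N_+)\widehat F(k)$ is the $k$-th Fourier coefficient of
\[
G=-iF'-N_+F=\big((v-N_+)\chi-i\chi'\big)e^{i\phi}.
\]
Both $F$ and $G$ vanish outside $[-\delta,\delta]$. On this interval $|\chi'|\le1/\delta\le y$ almost everywhere, and $|v-N_+|\lesssim n\delta^2=y$ by \eqref{v}. Hence $|G|\lesssim y$, and Parseval's identity gives
\[
\sum_{k\in\mathbb Z}\big((k-N_+)^2+y^2\big)|\widehat F(k)|^2=\frac1{2\pi}\int_{-\delta}^{\delta}\big(|G|^2+y^2|F|^2\big)\dd t\lesssim y^2\delta .
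\]
On the other hand, since $|B|=1$ on the circle,
\[
\sum_{k\ge0}\widehat F(k)\overline{\hB(k)}=\frac1{2\pi}\int_{-\pi}^{\pi}\chi(t)\dd t=\frac{\delta}{2\pi}.
\]
By the Cauchy--Schwarz inequality the last two displays imply
\[
\delta^2\lesssim y^2\delta\sum_{k\ge0}\frac{|\hB(k)|^2}{(k-N_+)^2+y^2}.
\]
Dividing by $y\delta$ finishes the proof, because $\delta/y=(ny)^{-1/2}$.
\end{proof}

Corollaries~\ref{small} and~\ref{large}, together with the upper bound of Section~\ref{sec:upper}, prove Theorem~\ref{main}.

\end{document}
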